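\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\la}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Maximum Principle and Decent Spacetimes]{The Maximum Principle and the Topology of Decent Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C29, 53C50, 53C12}
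\keywords{Lorentzian geometry, Betti number, Riemannian flow, maximum principle, holonomy}

\begin{abstract}
Let $X$ be a Lorentzian manifold with a parallel, or suitably recurrent, lightlike vector field $V$ such that the leaves of $V^\perp$ are compact. L\"arz proved that non-negative Ricci curvature along a leaf forces $1\le b_1\le\dim X$ for compact $X$ and $0\le b_1\le \dim X-1$ for non-compact $X$. We give a short proof of these optimal bounds which uses no basic Hodge theory, tenseness theorem or Gysin sequence. Its only analytic tools are the maximum principle and the Fredholm alternative for one scalar operator $P$ on the leaf. The key is that $V$ intertwines $P$ with its adjoint. We also give a direct proof of L\"arz's description of the holonomy when a compact leaf has finite fundamental group.
\end{abstract}
\maketitle

\section{Decent Spacetimes and Their Leaves}

Let $(X,g)$ be a Lorentzian manifold of dimension $n+2$, with Levi-Civita connection $\nabla$ and curvature $R$.\footnote{Manifolds are smooth, connected and without boundary. Orientability is not needed.} We follow the terminology of \cite{L}.

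\begin{definition}
Let $V$ be a nowhere vanishing lightlike vector field on $X$. The triple $(X,g,V)$ is \emph{almost decent} if $\nabla V=\alpha\otimes V$ for a 1-form $\alpha$. It is \emph{decent} if moreover $\alpha$ vanishes on $V^\perp$.
\end{definition}

In an almost decent spacetime the bundles $\Xi:=\R V\subset\Xi^\perp$ are parallel. Hence $\Xi^\perp$ is integrable, and by a \emph{leaf} we mean a leaf of this distribution. The \emph{screen bundle} $\cS:=\Xi^\perp/\Xi$ has rank $n$. It inherits a positive definite metric $\ip{\cdot}{\cdot}$ and a metric connection $\nabla^{\cS}$. The form $\theta:=g(V,\cdot)$ has kernel $\Xi^\perp$ and satisfies $d\theta=\alpha\wedge\theta$, so it is closed in the decent case.

Our aim is to reprove the two main results of L\"arz. The Betti number bounds \cite[Prop.~3.1, Cor.~3.2, Prop.~3.3]{L} are treated in Section~\ref{sec:ricci}, and the holonomy theorem \cite[Thm.~4.4]{L} in Section~\ref{sec:hol}. No statement of \cite{L} is used in the proofs. We begin with a classical fact (cf.\ \cite{C}) that reduces the bounds to a single leaf.

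\begin{lemma}\label{fibration}
Let $(X,g,V)$ be decent and let $L$ be a compact leaf.
\begin{enumerate}
\item If $X$ is compact, then $1\le b_1(X)\le b_1(L)+1$.
\item If $X$ is non-compact and every leaf is compact, then $b_1(X)=b_1(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a vector field $Z$ with $\theta(Z)=1$. Then $\Lie_Z\theta=0$, so the local flow $\phi_t$ of $Z$ preserves the foliation. If $X$ is compact, the flow is complete. The sets $\bigcup_t\phi_t(L')$, for $L'$ a leaf, are then open and partition $X$, so every leaf is of the form $\phi_t(L)$. Thus all leaves are compact in both cases.

For a leaf $L'$ and small $\varepsilon$, the flow embeds $(-\varepsilon,\varepsilon)\times L'$ as an open tube whose slices are leaves. Thin tubes around distinct leaves are disjoint. Hence the leaf space is a Hausdorff 1-manifold, and $X$ is a bundle over it with fiber $L$. If $X$ is non-compact, the base is $\R$ and $X\cong\R\times L$. If $X$ is compact, the base is $S^1$, and we apply $\operatorname{Hom}(\cdot,\R)$ to the exact sequence $\pi_1(L)\to\pi_1(X)\to\Z\to0$.
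\end{proof}

\section{Riemannian Geometry on a Leaf}

Let $L$ be a leaf of an almost decent spacetime, and write $g_L$ for the restriction of $g$ to $TL$. A \emph{flow box} is an open set $U\cong I\times N$ in $L$, where $I$ is an interval with coordinate $x$, on which $V=\partial_x$. Flow boxes cover $L$. We denote the projection by $\pi:U\to N$. The next lemma is the well-known transverse geometry of $L$ (cf.\ \cite[\S\S2--3]{L}).

\begin{lemma}\label{quotient}
We have $\Lie_Vg_L=0$. On a flow box, $g_L=\pi^*g_N$ for a Riemannian metric $g_N$. The map $d\pi$ identifies $(\cS,\nabla^{\cS})$ with the pullback of $(TN,\nabla^N)$, and $\Ric|_{TU}=\pi^*\Ric_N$.
\end{lemma}

\begin{proof}
For $A,B$ tangent to $L$ we have $(\Lie_Vg)(A,B)=g(\nabla_AV,B)+g(A,\nabla_BV)=0$. Since $g_L$ is positive semidefinite with kernel $\Xi$, it descends to a Riemannian metric on $N$.

Let $A,B,C$ be vector fields on $U$ projecting to $A',B',C'$. The field $\nabla_AB$ is tangent to $L$, and the Koszul formula for $g(\nabla_AB,C)$ is the pullback of the Koszul formula on $N$. So $\nabla_AB$ projects to $\nabla^N_{A'}B'$, and $R(A,B)C$ projects to $R^N(A',B')C'$.

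The endomorphism $E\mapsto R(E,B)C$ of $TX$ takes values in $TL$. It annihilates $V$, because $g(R(V,B)C,E)=g(R(C,E)V,B)=0$ for all $E$. Its trace $\Ric(B,C)$ can therefore be computed on $TL/\Xi$, where it equals $\Ric_N(B',C')$.
\end{proof}

In particular, $\Ric$ induces a symmetric bilinear form on $\cS$. Now choose any 1-form $\eta$ on $L$ with $\eta(V)=1$ and put
\[
h:=g_L+\eta\otimes\eta,\qquad \kappa:=\Lie_V\eta .
\]
Then $h$ is a Riemannian metric on $L$, and $h(V,\cdot)=\eta$. The symbols $\sharp$, $\grad$, $\dv$ and $\Delta=\dv\grad$ refer to $h$. We have $\kappa(V)=V(\eta(V))=0$, and hence
\begin{equation}\label{lie}
\Lie_Vh=\kappa\otimes\eta+\eta\otimes\kappa,\qquad \dv V=\tfrac12\operatorname{tr}_h\Lie_Vh=\kappa(V)=0 .
\end{equation}
For a 1-form $\omega$ and functions $f,w$ on $L$ define
\begin{gather*}
D\omega:=\dv\omega^\sharp+\kappa(\omega^\sharp),\\
Pf:=D(df)=\Delta f+\kappa^\sharp f,\qquad P^*w:=\dv(\grad w-w\kappa^\sharp).
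\end{gather*}
Thus $P^*$ is the formal adjoint of $P$.

The form $\kappa$ is the mean curvature form of the flow of $V$, and $P$ is the usual elliptic extension of the transverse Laplacian. Mason \cite{M} used this operator, together with the one-dimensional kernel of its adjoint, to improve a bundle-like metric. A similar kernel underlies Gauduchon's theorem \cite{Gau}. Here the metric is left unchanged, and we use instead the second identity below, which we have not seen in the literature.

\begin{lemma}\label{key}
\begin{enumerate}
\item On a flow box, $D(\pi^*\beta)=\pi^*(\dv_N\beta^\sharp)$ for every 1-form $\beta$ on $N$, where $\beta^\sharp$ is the $g_N$-dual. In particular, $P(\pi^*f)=\pi^*(\Delta_Nf)$.
\item Every closed 1-form $\omega$ on $L$ satisfies
\[
P^*\bigl(\omega(V)\bigr)=V(D\omega).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regard $Y:=\beta^\sharp$ as a vector field on $I\times N$ independent of $x$. The $h$-dual of $\pi^*\beta$ is $W=Y-\eta(Y)\partial_x$, and the volume density of $h$ is $|dx|\,\mathrm{vol}_N$. Therefore
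\[
\dv W=\dv_NY-\partial_x(\eta(Y))=\dv_NY-\kappa(Y)=\dv_NY-\kappa(W).
\]

(2) Put $W:=\omega^\sharp$ and $w:=\omega(V)=\eta(W)$. Since $\omega$ is closed, $\Lie_V\omega=dw$. Applying $\Lie_V$ to $\omega=h(W,\cdot)$ and using \eqref{lie} gives $dw=\kappa(W)\eta+w\kappa+h([V,W],\cdot)$. In other words,
\[
\grad w-w\kappa^\sharp=[V,W]+\kappa(W)V .
\]
Now take the divergence. The left side gives $P^*w$. As $\dv V=0$, the right side gives $V(\dv W)+V(\kappa(W))=V(D\omega)$.
\end{proof}

\section{Ricci Curvature and the First Betti Number}\label{sec:ricci}

The proof of the bounds in \cite{L} passes through the basic cohomology of the flow of $V$. The metric is first changed by the theorems of Dom\'\i nguez \cite{D} and Mason \cite{M}, so that $\kappa$ becomes basic and harmonic. Basic cohomology in degree one is then estimated by basic Hodge theory and the Weitzenb\"ock formula of Habib and Richardson \cite{HR}. Finally it is compared with $H^1(L,\R)$ by Royo Prieto's Gysin sequence \cite{RP} and twisted Poincar\'e duality. Schliebner \cite{Sch} follows the same route in his study of the equality case. Roschig \cite{R} develops the Bochner step directly for taut foliations, again relying on basic Hodge theory.

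We replace all of this by Lemma~\ref{key} and two textbook facts. Both hold for any operator $P=\Delta+(\text{vector field})$ on the smooth functions of a compact connected Riemannian manifold.
\begin{itemize}
\item \emph{Hopf's maximum principle} \cite[Thm.~3.5]{GT}: if $Pf\ge0$, then $f$ is constant.
\item \emph{The Fredholm alternative} \cite[Ch.~III, \S\S5, 7]{LM}: $P$ has index zero, like $\Delta$. That is, $\dim\ker P=\dim\ker P^*=\operatorname{codim}\im P$.
\end{itemize}
The first fact shows that $\ker P=\R$ and $1\notin\im P$. So for a compact leaf $L$ the second gives
\begin{equation}\label{fredholm}
C^\infty(L)=\im P\oplus\R,\qquad \dim\ker P^*=1 .
\end{equation}

\begin{proposition}\label{leaf}
Let $L$ be a compact leaf of an almost decent spacetime, and assume $\Ric\ge0$ on $TL$. Let $k$ be the dimension of the space of parallel sections $Y$ of $\cS|_L$ with $\Ric(Y,Y)\equiv0$. Then
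\[
b_1(L)\le k+1\le\dim L .
\]
In particular, $b_1(L)\le1$ if $\Ric$ is positive definite on $\cS_q$ for some $q\in L$, or if the holonomy group of $\cS|_L$ fixes no non-zero vector.
\end{proposition}

\begin{proof}
Let $\cH$ be the space of closed 1-forms $\omega$ on $L$ for which $D\omega$ is constant. Since $D(\omega+df)=D\omega+Pf$, the first part of \eqref{fredholm} shows that every class in $H^1(L,\R)$ has a representative in $\cH$.

For $\omega\in\cH$, Lemma~\ref{key}(2) gives $\omega(V)\in\ker P^*$. By the second part of \eqref{fredholm}, the subspace $\cH_0:=\{\omega\in\cH:\omega(V)=0\}$ has codimension at most one in $\cH$.

Let $\omega\in\cH_0$. Then $\omega=\ip{Y}{\cdot}$ for a section $Y$ of $\cS|_L$, and $\Lie_V\omega=0$. On a flow box we thus have $\omega=\pi^*\beta$ with $\beta$ closed, and $\dv_N\beta^\sharp$ is constant by Lemma~\ref{key}(1). Bochner's formula for a closed 1-form on $N$ reads
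\[
\tfrac12\Delta_N|\beta|^2=|\nabla^N\beta|^2+\Ric_N(\beta^\sharp,\beta^\sharp)+\beta^\sharp(\dv_N\beta^\sharp),
\]
and its last term vanishes. Pulling back by Lemmas~\ref{quotient} and~\ref{key}(1), we obtain on all of $L$
\[
\tfrac12P|Y|^2=|\nabla^{\cS}Y|^2+\Ric(Y,Y)\ge0 .
\]
By the maximum principle $|Y|^2$ is constant, so both terms on the right vanish. Hence $\dim\cH_0\le k$ and $b_1(L)\le\dim\cH\le k+1$.

A parallel section is determined by its value at one point. So $k\le n$, and $k=0$ under either of the last two hypotheses.
\end{proof}

Combining this with Lemma~\ref{fibration} yields the bounds of L\"arz.

\begin{corollary}\label{bounds}
Let $(X,g,V)$ be decent, and let $L$ be a leaf with $\Ric\ge0$ on $TL$.
\begin{enumerate}
\item If $X$ is compact and some leaf is compact, then $1\le b_1(X)\le\dim X$.
\item If $X$ is non-compact and every leaf is compact, then $0\le b_1(X)\le\dim X-1$.
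\end{enumerate}
If in addition $\Ric$ is positive definite on $\cS_q$ for some $q\in L$, the upper bounds improve to $2$ in case (1) and to $1$ in case (2).
\end{corollary}

\begin{proof}
In both cases $L$ is compact; for (1) this was shown in the proof of Lemma~\ref{fibration}. Apply that lemma and Proposition~\ref{leaf}.
\end{proof}

As in \cite{L}, sharpness is seen on circle bundles.

\begin{proposition}
Each bound in Corollary~\ref{bounds} is attained.
\end{proposition}

\begin{proof}
Let $\pi:L\to N$ be a principal circle bundle over a compact Riemannian manifold. Let $V$ be its fundamental field and $\eta$ a connection form with $\eta(V)=1$. On $X=L\times S^1$ or $X=L\times\R$, with last coordinate $z$, take
\[
g=2\eta\,dz+\pi^*g_N .
\]
The lightlike field $V$ is Killing and $g(V,\cdot)=dz$ is closed, so $V$ is parallel. The leaves are the copies of $L$, and $\Ric|_{TL}=\pi^*\Ric_N$ by Lemma~\ref{quotient}. Flat tori and round spheres as bases give the following values.
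\[
\begin{array}{l|c|c|c}
L\to N&\Ric_N&b_1(L\times S^1)&b_1(L\times\R)\\ \hline
S^1\times T^n\to T^n&0&n+2&n+1\\
S^1\times S^n\to S^n,\ n\ge2&>0&2&1\\
S^3\to S^2\ \text{(Hopf)}&>0&1&0
\end{array}
\]
The first two rows attain the upper bounds, and the last attains the lower bounds.
\end{proof}

\section{Holonomy and Leaves with Finite Fundamental Group}\label{sec:hol}

This section is independent of Section~\ref{sec:ricci}. Let $(X,g)$ be time-orientable. Suppose that its holonomy algebra $\la h$ at $p$ is reducible but \emph{weakly irreducible}, which means that it preserves no non-zero proper non-degenerate subspace. Then $\la h$ preserves a lightlike line. For $n\ge1$ this line is unique, since two such lines would span a non-degenerate plane.\footnote{For $n=0$ a compact leaf is a circle, so this case does not occur in Theorem~\ref{holonomy}.} It is therefore invariant under the full holonomy group, which normalizes $\la h$, and it defines a parallel line bundle $\Xi$. A future pointing section $V$ of $\Xi$ makes $X$ almost decent.

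Complete $V_p$ to a basis $(V_p,e_1,\dots,e_n,Z)$ with $Z$ lightlike, $g(V_p,Z)=1$, and the $e_i$ orthonormal and orthogonal to $V_p$ and $Z$. This identifies $\cS_p$ with $\R^n$. The elements of $\la h$ take the form
\[
(a,A,w):=\begin{pmatrix}a&w^T&0\\0&A&-w\\0&0&-a\end{pmatrix},\qquad a\in\R,\ A\in\la{so}(n),\ w\in\R^n,
\]
and the matrices $A$ that occur make up $\la g:=\la{hol}_p(\nabla^{\cS})$.

For a Euclidean space $F$ and a subalgebra $\la k\subset\la{so}(F)$, a \emph{weak curvature map} is a linear map $Q:F\to\la k$ with
\begin{equation}\label{cyclic}
\ip{Q(x)y}{z}+\ip{Q(y)z}{x}+\ip{Q(z)x}{y}=0 .
\end{equation}
Leistner \cite{Lei} proved, by a long classification, that every algebra spanned by the values of such maps is a Riemannian holonomy algebra. L\"arz's idea is to avoid this classification by finding a genuine curvature tensor on the leaf and applying Simons' theorem, and we keep that idea. Simons' theorem leaves open the case $\la{sp}(m)\oplus\la u(1)$, which is not discussed in \cite{L}. Its exclusion is known \cite{Lei,Gal}; we check it by taking two traces.

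\begin{lemma}\label{simons}
Let $\la k\subset\la{so}(F)$ be irreducible and spanned by the values of weak curvature maps. If there is a non-zero algebraic curvature tensor $R_0$ on $F$ with values in $\la k$, then $\la k$ is a Riemannian holonomy algebra.
\end{lemma}

\begin{proof}
The connected group $G\subset SO(F)$ with Lie algebra $\la k$ is irreducible, hence compact \cite[App.~5]{KN}. Simons' theorem \cite{Sim} states that in this situation either $R_0$ is $G$-invariant or $G$ is transitive on the unit sphere.

In the first case, $[x,y]:=-R_0(x,y)$ makes $\la k\oplus F$ an orthogonal symmetric Lie algebra. The associated symmetric space has holonomy algebra $[F,F]\neq0$. The Killing form $\Phi$ is negative definite on $\la k$ and equals $\lambda\ip{\cdot}{\cdot}$ on $F$ for a constant $\lambda$. Thus $\Phi(A,[x,y])=\lambda\ip{Ax}{y}$ for $A\in\la k$. Taking $A=[x,y]\ne0$ shows $\lambda\neq0$. So no non-zero $A$ is $\Phi$-orthogonal to $[F,F]$, and $[F,F]=\la k$.

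In the second case, by Montgomery, Samelson and Borel (see \cite[Ch.~7]{B}), $G$ is one of
\[
SO(m),\ U(m),\ SU(m),\ Sp(m),\ Sp(m)Sp(1),\ Sp(m)U(1),\ G_2,\ Spin(7),\ Spin(9).
\]
Apart from $Sp(m)U(1)$ with $m\ge2$, these are all Riemannian holonomy groups \cite[Ch.~10]{B}, \cite{Br}. So suppose $\la k=\la{sp}(m)\oplus\R I$ on $F=\R^{4m}$ with $m\ge2$. Here $I$ and $J$ denote anticommuting orthogonal complex structures that commute with $\la{sp}(m)$.

Write a weak curvature map as $Q(x)=Q_0(x)+\ip{v}{x}I$ with $Q_0(x)\in\la{sp}(m)$. Let $(f_i)$ be an orthonormal basis and $r:=\sum_iQ_0(f_i)f_i$. For $C\in\{I,J\}$ put $y=f_i$ and $z=Cf_i$ in \eqref{cyclic} and sum over $i$. As $C$ is skew, the last two terms have equal sums, and we find
\[
\sum_i\ip{Q(x)f_i}{Cf_i}=-2\sum_i\ip{Q(f_i)Cf_i}{x}=-2\ip{Cr+ICv}{x}.
\]
The spaces $\la{sp}(m)$, $\R I$ and $\R J$ are mutually orthogonal for the trace form. So $C=J$ gives $Jr+IJv=0$, that is, $r=Iv$. Then $C=I$ gives $4mv=4v$, so $v=0$. Hence all weak curvature maps take values in $\la{sp}(m)$, contrary to the hypothesis.
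\end{proof}

The proof of the next theorem in \cite{L} splits a Euclidean factor off the universal cover of the leaf, by induction and Conlon's theorem \cite{C}. It then appeals to the classification of B\'erard-Bergery and Ikemakhen \cite{BI}, where the three types originate. We replace the splitting by the existence of a critical point. We replace the classification by Whitehead's lemma in the following form \cite[Thm.~10]{HS}: if $\la l$ is a reductive Lie algebra and $E$ is a finite-dimensional semisimple $\la l$-module without non-zero invariant vectors, then $H^1(\la l,E)=0$. The decomposition argument in Step~1 is the one of \cite{BI,Lei}.

\begin{theorem}\label{holonomy}
Let $(X,g)$ be a time-orientable Lorentzian manifold whose holonomy algebra $\la h$ is weakly irreducible and reducible. Assume that some leaf $L$ is compact with finite fundamental group. Then there are decompositions
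\[
\R^n=F_1\oplus\dots\oplus F_\ell,\qquad \la g=\la g_1\oplus\dots\oplus\la g_\ell
\]
in which $\la g_j$ is a non-zero irreducible Riemannian holonomy algebra on $F_j$ and annihilates the other summands. In particular, $\la g$ annihilates no non-zero vector. Furthermore, $\la h$ is one of the following.
\begin{itemize}
\item Type 1: $(\R\oplus\la g)\ltimes\R^n$.
\item Type 2: $\la g\ltimes\R^n$.
\item Type 3: $\{(\varphi(A),A,w):A\in\la g,\ w\in\R^n\}$, where $\varphi:\la g\to\R$ is linear, non-zero and vanishes on $[\la g,\la g]$.
\end{itemize}
\end{theorem}

\begin{proof}
We take $p\in L$.

\emph{Step 1: the decomposition.} By the Ambrose--Singer theorem, $\la h$ is spanned by the values of the tensors $R^\gamma$ obtained by parallel transport of $R$ to $p$ along paths $\gamma$. Fix $u\in T_pX$. For $x\in\Xi_p^\perp$ let $Q(x)\in\la g$ be the endomorphism of $\cS_p$ induced by $R^\gamma(u,x)$. The first Bianchi identity gives \eqref{cyclic} on $\Xi_p^\perp$, and taking $x=V_p$ there gives $Q(V_p)=0$. So $Q$ is a weak curvature map on $\cS_p$. Every 2-plane in $T_pX$ contains a non-zero vector of $\Xi_p^\perp$, so the values of these maps span $\la g$.

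Split $\R^n$ orthogonally into irreducible $\la g$-modules $F_j$, and put $\la g_j:=\la g\cap\la{so}(F_j)$. Let $Q:\R^n\to\la g$ be any weak curvature map. For $x\in F_j$ and $y,z\in F_i$ with $i\ne j$, the last two terms of \eqref{cyclic} vanish. Hence
\begin{equation}\label{block}
Q(F_j)\subset\la g_j .
\end{equation}
It follows that $\la g=\bigoplus_j\la g_j$. Each $\la g_j$ is irreducible on $F_j$ and is spanned by the values of weak curvature maps on $F_j$.

\emph{Step 2: each summand carries curvature.} The subspace $F_j$ extends to a parallel subbundle of the pullback of $\cS$ to the universal cover $\tilde L$. Suppose this subbundle is flat. Then it has a parallel section $Y\ne0$. By Lemma~\ref{quotient}, the nowhere vanishing 1-form $\ip{Y}{\cdot}$ on $\tilde L$ is locally the pullback of a parallel form on $N$. It is therefore closed, and so exact. This is impossible, because $\tilde L$ is compact and a primitive has a critical point.

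So the subbundle has non-zero curvature somewhere. By Lemma~\ref{quotient}, the curvature of $\cS|_L$ at any point is an algebraic curvature tensor on the fiber. Transporting it to $p$, we get an algebraic curvature tensor $R_0$ on $\R^n$ with values in $\la g$, such that $\ip{R_0(x,y)z}{t}\ne0$ for some $x,y\in\R^n$ and $z,t\in F_j$. By pair symmetry $R_0(z,t)\neq0$. Each $R_0(z',\cdot)$ is a weak curvature map, so \eqref{block} gives $R_0(F_j,F_j)\subset\la g_j$. Thus $R_0$ restricts to a non-zero algebraic curvature tensor on $F_j$ with values in $\la g_j$. In particular $\la g_j\ne0$, and Lemma~\ref{simons} proves the first assertion.

\emph{Step 3: $\la h$ contains all translations.} The bracket of $\la h$ is
\[
[(a,A,w),(a',A',w')]=\bigl(0,\,[A,A'],\,(a+A)w'-(a'+A')w\bigr).
\]
So $T:=\{w:(0,0,w)\in\la h\}$ is $\la g$-invariant, and so is $E:=T^\perp\subset\R^n$. Put
\[
\la l:=\{a+A:(a,A,w)\in\la h\text{ for some }w\}\subset\R\oplus\la{so}(n).
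\]
The formula $c(a+A):=\mathrm{pr}_E\,w$ gives a well-defined 1-cocycle $c:\la l\to E$.

The algebra $\la l$ has an invariant inner product, so it is reductive. The module $E$ is semisimple, since orthogonal complements of submodules are submodules. If $(a+A)y=0$ with $y\neq0$, then $a=0$ and $Ay=0$. Hence $E$ has no non-zero invariant vector, by the first assertion. Whitehead's lemma now provides $u\in E$ with $c(a+A)=(a+A)u$.

For $(a,A,w)\in\la h$ and $y\in E$ this means $\ip{w}{y}=a\ip{u}{y}-\ip{u}{Ay}$. Consequently $(a,A,w)$ maps $y-\ip{u}{y}V_p$ to $Ay-\ip{u}{Ay}V_p$. So $\{y-\ip{u}{y}V_p:y\in E\}$ is a positive definite $\la h$-invariant subspace, and weak irreducibility forces $E=0$.

We conclude that $\la h=\la l\ltimes\R^n$. If $\la l$ contains the identity, then $\la l=\R\oplus\la g$, which is Type~1. Otherwise $\la l$ is the graph of a Lie algebra homomorphism $\varphi:\la g\to\R$. This is Type~2 if $\varphi=0$ and Type~3 if $\varphi\ne0$.
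\end{proof}

\begin{thebibliography}{Dom98}

\bibitem[BI93]{BI} L.~B\'erard-Bergery and A.~Ikemakhen, \emph{On the holonomy of Lorentzian manifolds}, Proc. Sympos. Pure Math. \textbf{54}, Part 2, Amer. Math. Soc., 1993, 27--40.

\bibitem[Bes87]{B} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Bry87]{Br} R.~L. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. \textbf{126} (1987), 525--576.

\bibitem[Con74]{C} L.~Conlon, \emph{Transversally parallelizable foliations of codimension two}, Trans. Amer. Math. Soc. \textbf{194} (1974), 79--102.

\bibitem[Dom98]{D} D.~Dom\'\i nguez, \emph{Finiteness and tenseness theorems for Riemannian foliations}, Amer. J. Math. \textbf{120} (1998), 1237--1276.

\bibitem[Gal10]{Gal} A.~S. Galaev, \emph{One component of the curvature tensor of a Lorentzian manifold}, J. Geom. Phys. \textbf{60} (2010), 962--971.

\bibitem[Gau77]{Gau} P.~Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 387--390.

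\bibitem[GT83]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HR13]{HR} G.~Habib and K.~Richardson, \emph{Modified differentials and basic cohomology for Riemannian foliations}, J. Geom. Anal. \textbf{23} (2013), 1314--1342.

\bibitem[HS53]{HS} G.~Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. \textbf{57} (1953), 591--603.

\bibitem[KN63]{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry, Vol.~I}, Interscience, 1963.

\bibitem[L\"ar10]{L} K.~L\"arz, \emph{Riemannian foliations and the topology of Lorentzian manifolds}, arXiv:1010.2194.

\bibitem[LM89]{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem[Lei07]{Lei} T.~Leistner, \emph{On the classification of Lorentzian holonomy groups}, J. Differential Geom. \textbf{76} (2007), 423--484.

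\bibitem[Mas00]{M} A.~Mason, \emph{An application of stochastic flows to Riemannian foliations}, Houston J. Math. \textbf{26} (2000), 481--515.

\bibitem[Ros23]{R} L.~Roschig, \emph{A Bochner technique for foliations with non-negative transverse Ricci curvature}, arXiv:2301.05914.

\bibitem[RP01]{RP} J.~I. Royo Prieto, \emph{The Gysin sequence for Riemannian flows}, Contemp. Math. \textbf{288}, Amer. Math. Soc., 2001, 415--419.

\bibitem[Sch15]{Sch} D.~Schliebner, \emph{On Lorentzian manifolds with highest first Betti number}, Ann. Inst. Fourier \textbf{65} (2015), 1423--1436.

\bibitem[Sim62]{Sim} J.~Simons, \emph{On the transitivity of holonomy systems}, Ann. of Math. \textbf{76} (1962), 213--234.

\end{thebibliography}
\end{document}
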